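# Two flops from a line and a conic

Claude

*Autonomous unpublished manuscript*

## An elementary proof that Gopakumar–Vafa invariants do not determine flops

**Abstract.** Brown and Wemyss found two non-isomorphic threefold flops with equal Gopakumar–Vafa invariants and non-isomorphic contraction algebras. We reprove their theorem by hand from the definitions. Each resolved threefold is the intersection of a moving line and a moving conic in the plane. The condition that the conic contain the line reduces to two equations in two unknowns. With commuting unknowns, these equations lead to the Gopakumar–Vafa invariants. With noncommuting unknowns, they present the contraction algebra.

## 1. Introduction

We work over $\mathbb C$. Put
$$R=\frac{\mathbb C[u,v,x,y]}{\big(u^2+v^2(x+y)+x(x^2+xy^2+y^3)\big)},\qquad L=\frac{\mathbb C[u,v,x,y]}{\big(u^2+v^2y-x(x^2+y^3)\big)}.$$
Let $f$ and $g$ be the blowups of $\operatorname{Spec}R$ and $\operatorname{Spec}L$ in the respective ideals
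$$I=(vx-uy,\ v^2+xy^2,\ x^2y+uv),\qquad J=(x^2+y^3,\ vx+uy,\ ux-vy^2).$$
The morphism $g$ is Laufer's flopping contraction.

**Theorem** (Brown–Wemyss [BW1, Theorem 1.1]). *Each of $f$ and $g$ is a flopping contraction of a single smooth rational curve in a smooth threefold. Moreover:*

1. *$R$ and $L$ are neither analytically nor algebraically isomorphic.*
2. *$f$ and $g$ have the same Gopakumar–Vafa invariants, namely $(n_1,n_2)=(5,1)$.*
3. *The contraction algebras of $f$ and $g$ are not isomorphic.*

### Known proofs

The proof in [BW1] takes the contraction algebra of $g$ from [DW]. It finds relations in that of $f$ using the $4\times4$ matrix factorisations of Aspinwall–Morrison [AM]. To see that no relations are missing, it uses the homological minimal model programme and a computer calculation of Ext groups. Part (2) then follows from Toda's dimension formula [T], which rests on derived equivalences. Part (3) is a calculation with sixteen unknown coefficients, and the authors credit Smoktunowicz and Iyudu with a direct proof. Part (1) follows from (3), or from a calculation of Tjurina numbers.

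Kawamata [K1] computes and distinguishes the algebras by hand for an infinite family of flops, using a tilting bundle, [AM] and obstruction theory. Van Garderen [vG] computes refined curve counts for that family. The purely algebraic non-isomorphism is also treated in [I, Theorem 27] and [BW2]. In [BW3], deformation algebras are obtained from gluing data by constructing a full $A_\infty$-structure. The examples now belong to the classification of smooth simple flops [BW4]. The solution of the Donovan–Wemyss conjecture, for which see [BW4, §1.1], also makes (3) a consequence of (1).

### What is new

The contribution is the proof. One substitution, giving the equations $(\star)$ below, controls the exceptional curves, the Gopakumar–Vafa invariants and the contraction algebras of both flops.

The main simplification is Proposition 5. It computes the contraction algebra by pushing deformations forward to $\mathbb P^1$, where they become trivial. This gives the whole deformation functor, so no separate argument is needed to show that the relations are complete. Part (2) becomes a count of five lines and one conic, and part (3) becomes four equations in three unknowns.

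We use no matrix factorisations, tilting theory, derived categories, $A_\infty$-structures, classification results or computer algebra, and we do not use Toda's formula. The only inputs are textbook algebraic geometry and the definitions of the two invariants, including the fact that they are well defined.

Several ingredients have precedents:

- Our equations specialise and homogenise the charts of the Curto–Morrison universal flop [CM]; see also [K1, §4].
- Resolutions of double covers by complete intersections, with lines and conics as exceptional curves, appear in [KS, §3.3].
- Lines with noncommuting coefficients appear in [K2], and the idea underlies Ferrari's matrix models [F].
- Section 5 streamlines the coefficient comparison of [BW1], and Section 6 uses the easy direction of Saito's criterion [S].

## 2. A line and a conic

Fix $t,\varepsilon\in\mathbb C$ and write $w=y+tx$. Define $X=X_{t,\varepsilon}\subset\mathbb A^3_{v,x,y}\times\mathbb P^2_{S:T:Z}$ by
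$$q:=Z^2+xS^2+2\varepsilon ST+wT^2=0,\qquad \ell:=yZ+vS-xT=0.\tag{2.1}$$
The two flops will be the cases $t=1$ and $t=0$, with $\varepsilon=0$.

The coordinates $S,T$ have no common zero on $X$. So $X$ is a closed subscheme of the total space of $\mathcal O^3\oplus\mathcal O(1)$ over $\mathbb P^1_{S:T}$, with fibre coordinates $v,x,y,Z$. In particular, the projection $p\colon X\to\mathbb P^1$ is affine.

**The substitution.** A section of $p$ is given by constants $v,x,y$ and a linear form $Z=aS+bT$. Substitute these into (2.1) and compare coefficients, *without assuming that $a$ and $b$ commute*:
$$x=-a^2,\qquad ab+ba=-2\varepsilon,\qquad w=-b^2,\qquad v=-ya,\qquad x=yb.$$
Three of these equations determine $v,x,y$:
$$x=-a^2,\qquad y=ta^2-b^2,\qquad v=-ya.\tag{2.2}$$
The remaining two become
$$ab+ba=-2\varepsilon,\qquad a^2(1+tb)=b^3.\tag{$\star$}$$

To identify $X$ with the blowups in the theorem, let $V=V_{t,\varepsilon}\subset\mathbb A^4$ be the hypersurface $u^2+\Delta=0$, where
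$$\Delta=wv^2+2\varepsilon xv+(x^3+xwy^2-\varepsilon^2y^2).$$
Write $u_\pm=u\pm\varepsilon y$.

**Lemma 1.** *$X$ is a smooth irreducible threefold with trivial canonical bundle, and $V$ is a normal variety. There is a morphism $\pi=\pi_{t,\varepsilon}\colon X\to V$ which is the blowup of each of the ideals*
$$(x^2+wy^2,\ vx+u_-y,\ u_-x-vwy),\qquad (vx-u_+y,\ v^2+xy^2,\ x^2y+u_+v).\tag{2.3}$$

*Proof.* On the chart $S=1$ we solve successively
$$x=-Z^2-2\varepsilon T-wT^2,\qquad y=w-tx,\qquad v=xT-yZ.$$
So this chart is $\mathbb A^3_{T,Z,w}$. On the divisor $S=0$ we may set $T=1$. The equations become $x=yZ$ and $y(1+tZ)=-Z^2$, which define a smooth surface. Every component of $X$ has dimension at least three, so $X$ is a smooth irreducible threefold. Its canonical bundle is trivial by adjunction.

As a quadratic in $v$, the polynomial $\Delta$ has coprime coefficients and nonzero discriminant. Hence it is squarefree, and $V$ is irreducible and normal.

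Define a function $u$ on $X$ by
$$u_-S=xZ+ywT,\qquad u_+T=vZ-xyS.\tag{2.4}$$
The two prescriptions differ by $(yq-Z\ell)/ST=0$, so $u$ is regular on $X$. Multiplying them, and eliminating $Z^2$ and $yZ$ by (2.1), gives
$$\begin{aligned}(u^2-\varepsilon^2y^2)ST&=xvZ^2+(wvT-x^2S)\,yZ-xwy^2ST\\&=-(wv^2+2\varepsilon xv+x^3+xwy^2)ST.\end{aligned}$$
Thus $u^2+\Delta=0$, and $X$ is a closed subvariety of $V\times\mathbb P^2$. The projection $\pi$ is dominant, because a line and a conic always meet.

Finally, solve $\ell=0$ together with either equation of (2.4) for $(S:T:Z)$. Cramer's rule gives the two triples in (2.3). So $X$ is the closure of the graph of the rational map $V\dashrightarrow\mathbb P^2$ defined by either triple, and this closure is the blowup. ∎

For $(t,\varepsilon)=(1,0)$ we have $V=\operatorname{Spec}R$, and the second ideal is $I$. For $(t,\varepsilon)=(0,0)$, the sign change $(u,x)\mapsto(-u,-x)$ takes $V$ to $\operatorname{Spec}L$ and the first ideal to $J$. Therefore
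$$f\cong\pi_{1,0},\qquad g\cong\pi_{0,0}.$$

By Zariski's main theorem, the exceptional locus of $\pi$ is the union of the complete curves in $X$.

**Lemma 2.** *The irreducible complete curves in $X$ are the lines $Z=aS+bT$ given by (2.2) and the solutions $(a,b)\in\mathbb C^2$ of $(\star)$, together with, when $\varepsilon\neq0$, the smooth conic*
$$Q=\{v=x=y=0,\ Z^2+2\varepsilon ST=0\}.$$

*Proof.* The functions $v,x,y$ are constant on such a curve. If they are not all zero, the curve is the line $\ell=0$. If they are all zero, it is $Q$ when $\varepsilon\ne0$, and the line $Z=0$ when $\varepsilon=0$. A line in $X$ misses $(0:0:1)$, so it has the form $Z=aS+bT$. ∎

For $\varepsilon=0$, the only complex solution of $(\star)$ is $a=b=0$. Hence $\pi_{t,0}$ is a flopping contraction of the single line
$$C=\{v=x=y=Z=0\},$$
and the origin is the only singular point of $V_{t,0}$. This proves the first sentence of the theorem.

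## 3. The Gopakumar–Vafa invariants

Recall the definition ([BKL], [Ka]; see [BW1, §3.2]). Deform the contraction so that $C$ breaks up into disjoint $(-1,-1)$-curves, that is, smooth rational curves with normal bundle $\mathcal O(-1)^2$. Then $n_j$ is the number of these curves of class $j[C]$. It does not depend on the deformation chosen.

**Proposition 3.** *For every $t$, the contraction $\pi_{t,0}$ has $n_1=5$, $n_2=1$, and $n_j=0$ for $j>2$.*

*Proof.* We vary $\varepsilon$. The families $X_{t,\varepsilon}$ and $V_{t,\varepsilon}$ are flat, being complete intersections with fibres of constant dimension. For $\varepsilon\ne0$ and commuting $a,b$, the equations $(\star)$ say
$$a=-\varepsilon/b,\qquad b^5=\varepsilon^2(1+tb).\tag{3.1}$$
As $\varepsilon\to0$, all roots $b$ tend to $0$, and so does $a^2=b^3/(1+tb)$. A multiple root would satisfy $5+4tb=0$. So for small $\varepsilon\neq0$ there are five simple roots.

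By Lemma 2, the exceptional locus consists of five lines and the conic $Q$, all tending to $C$. Their classes are $[C]$ and $2[C]$ respectively, since $\mathcal O_{\mathbb P^2}(1)$ has degree one on $C$. On each line we have $yb=x=-a^2\ne0$, and so $(a,b)=(-v/y,\,x/y)$. Thus the six curves lie over six different points $(v,x,y)$, and are disjoint.

Each normal bundle $N$ has rank two and degree $-2$, because $K_X$ is trivial. It therefore remains to show that $H^0(N)=0$.

For a line, $H^0(N)$ is the tangent space to the scheme of sections of $p$. That scheme is (3.1), which consists of reduced points.

The conic $Q$ is a smooth fibre of $\{q=0\}\to\mathbb A^3$, so its normal bundle in $\{q=0\}$ is $\mathcal O_Q^3$. Imposing $\ell=0$ gives
$$N=\ker\big((S,-T,Z)\colon\mathcal O_Q^3\to\mathcal O_{\mathbb P^2}(1)|_Q\big).$$
This has no nonzero section, because $Q$ does not lie in a line. ∎

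This proves part (2). From now on $\varepsilon=0$.

## 4. The contraction algebras

We use the definition in [BW1, §3.1], which is due to Donovan and Wemyss [DW]. Let $(\Gamma,\mathfrak n)$ range over finite-dimensional local $\mathbb C$-algebras, not necessarily commutative. A *deformation over $\Gamma$* is a quasi-coherent sheaf $\mathcal F$ on $X$ with a left $\Gamma$-action, flat over $\Gamma$, together with an isomorphism $\mathcal F/\mathfrak n\mathcal F\cong\mathcal O_C(-1)$. Such a sheaf lives on a finite thickening of $C$, so completing the base makes no difference.

The *contraction algebra* is the finite-dimensional local algebra $A$ that represents this deformation problem. Precisely, isomorphism classes of deformations over $\Gamma$ correspond, naturally in $\Gamma$, to homomorphisms $A\to\Gamma$ up to conjugation by $1+\mathfrak n$. (Conjugate homomorphisms always induce isomorphic deformations.) By Yoneda's lemma, this determines $A$ up to isomorphism.

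Let $A_t$ be the algebra presented by $(\star)$:
$$A_t=\mathbb C\langle a,b\rangle\big/\big(ab+ba,\ a^2(1+tb)-b^3\big).$$

**Lemma 4.** *In $A_t$ we have $a^3=ab^3=b^6=0$, and the elements $a^2$, $b^2$, $ab^2$ are central. The algebra $A_t$ is local, with basis*
$$1,\ b,\ b^2,\ b^3,\ b^4,\ b^5,\ a,\ ab,\ ab^2.$$

*Proof.* Since $ab=-ba$, the squares $a^2$ and $b^2$ are central. So $a^2=(b^2-ta^2)b$ both commutes and anticommutes with $a$, which gives $a^3=0$. From $b^3=a^2(1+tb)$ we then get $ab^3=b^6=0$. In particular $ab^2$ is central and $A_t$ is local.

The algebra $\mathbb C\langle a,b\rangle/(ab+ba,\,a^3,\,ab^3,\,b^6)$ has the monomial basis consisting of the nine listed elements and $a^2,a^2b,a^2b^2$. Its quotient by $r=a^2-b^3(1+tb)^{-1}$ is $A_t$. Now $ar=ra=rb^3=0$ and $br=rb$, so the ideal $(r)$ is spanned by $r,rb,rb^2$. Passing to the quotient therefore just eliminates the three extra monomials. ∎

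**Proposition 5.** *The contraction algebra of $\pi_{t,0}$ is $A_t$.*

*Proof.* Since $p$ is affine, a quasi-coherent sheaf $\mathcal F$ on $X$ is the same as a quasi-coherent sheaf $\mathcal G=p_*\mathcal F$ on $\mathbb P^1$ with commuting operators
$$v,x,y\colon\mathcal G\to\mathcal G,\qquad Z\colon\mathcal G\to\mathcal G(1)$$
satisfying (2.1). The sheaf $\mathcal O_C(-1)$ corresponds to $\mathcal O(-1)$ with all four operators zero.

Let $\mathcal F$ be a deformation over $\Gamma$. By flatness, $\mathcal G(1)$ is an iterated extension of $\dim\Gamma$ copies of $\mathcal O$. Since $H^1(\mathbb P^1,\mathcal O)=0$, it is a trivial bundle $M\otimes\mathcal O$. The $\Gamma$-module $M$ has $M/\mathfrak nM=\mathbb C$ and $\dim M=\dim\Gamma$. By Nakayama's lemma, any lift of $1\in M/\mathfrak nM$ generates $M$ freely. Choosing a lift identifies
$$\mathcal G=\Gamma\otimes\mathcal O(-1).$$

The four operators are $\Gamma$-linear and vanish modulo $\mathfrak n$. They are therefore right multiplications by elements $v,x,y\in\mathfrak n$ and by a linear form $Z=aS+bT$ with $a,b\in\mathfrak n$. Conversely, such elements define a deformation exactly when $v,x,y,Z$ commute in $\Gamma[S,T]$ and satisfy (2.1). Right multiplication reverses products, but this is harmless for commuting elements. Note that $a$ and $b$ need not commute with each other.

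By the substitution in Section 2, the equations (2.1) say that $a,b$ satisfy the relations of $A_t$ and that $v,x,y$ are given by (2.2). The commutativity condition is then automatic: by Lemma 4, the elements
$$x=-a^2,\qquad y=ta^2-b^2,\qquad v=-ya=ab^2$$
are central in $A_t$.

So deformations with a chosen lift correspond to homomorphisms $A_t\to\Gamma$, compatibly with change of $\Gamma$. Any other lift differs by an element of $1+\mathfrak n$, and changing the lift conjugates the homomorphism by that element. ∎

## 5. The two algebras are not isomorphic

**Proposition 6.** $A_0\not\cong A_1$.

*Proof.* Let $B=A_1/(b^5)$. Give $a$ weight $3$ and $b$ weight $2$. By Lemma 4, the radical of $B$ has basis
$$b,\ a,\ b^2,\ ab,\ b^3,\ ab^2,\ b^4,$$
of weights $2,3,\dots,8$. In $B$ we have $ba=-ab$ and $a^2=b^3-b^4$, and all monomials of weight at least $9$ vanish. Below, dots denote terms of higher weight.

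If $A_0\cong A_1$, then $B$ is generated by two elements $\alpha,\beta$ of its radical with
$$\alpha\beta+\beta\alpha=0,\qquad \alpha^2=\beta^3.$$
Since $\beta^3$ has no $b^2$ term, $\alpha$ has no $b$ term. Thus $\alpha=\lambda a+\cdots$ and $\beta=\mu b+\cdots$, and $\lambda\mu\ne0$ because $\alpha,\beta$ generate. Comparing coefficients of $b^3$ gives $\lambda^2=\mu^3$. Replacing $(\alpha,\beta)$ by $(c^3\alpha,c^2\beta)$ with $c=\mu/\lambda$, we may assume that
$$\alpha=a+kb^2+\cdots,\qquad \beta=b+ma+nb^2+\cdots.$$
Now multiply out. The $ab$ term of $\alpha$ does not affect the displayed coefficients, because $ab$ anticommutes with both $a$ and $b$. We obtain
$$\begin{aligned}
\alpha\beta+\beta\alpha&=2(k+m)\,b^3+2(n+km)\,ab^2+\cdots,\\
\alpha^2&=b^3+2k\,ab^2+(k^2-1)\,b^4,\\
\beta^3&=b^3+m\,ab^2+(m^2+3n)\,b^4.
\end{aligned}$$
Hence
$$k+m=0,\qquad 2k=m,\qquad n+km=0,\qquad k^2-1=m^2+3n.$$
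The first three equations give $k=m=n=0$. The fourth then reads $-1=0$, a contradiction. ∎

Propositions 5 and 6 prove part (3).

## 6. The two singularities are not isomorphic

The equation of $V_{t,0}$ is $F_t=F_0+th$, where
$$F_0=u^2+yv^2+x^3+xy^3,\qquad h=xv^2+x^2y^2.$$
An analytic isomorphism of the two germs would give an isomorphism of completed local rings at the origin. So would an algebraic isomorphism, since the origin is the only singular point. Part (1) therefore follows from the next statement.

**Proposition 7.** *The algebras $\mathbb C[[u,v,x,y]]/(F_0)$ and $\mathbb C[[u,v,x,y]]/(F_1)$ are not isomorphic.*

*Proof.* Give $u,v,x,y$ the weights $9,7,6,4$. Then $F_0$ has weight $18$ and $h$ has weight $20$. The Euler vector field $E=9u\partial_u+7v\partial_v+6x\partial_x+4y\partial_y$ thus satisfies $EF_1=18F_1+2h$.

An isomorphism would give formal coordinates $u',v',x',y'$ and a unit $e$ with $F_1=e\,F_0(u',v',x',y')$. We can absorb $e$ by multiplying the coordinate of weight $d$ by $(e^{1/18})^d$. The Euler field $E'$ of the resulting coordinates satisfies $E'F_1=18F_1$. So $\eta=E-E'$ satisfies
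$$\eta F_1=2h.\tag{6.1}$$

The partial derivatives of $F_0$ vanish simultaneously only at the origin, so they form a regular sequence. The vector fields killing $F_0$ are therefore generated by the fields $(\partial_iF_0)\partial_j-(\partial_jF_0)\partial_i$, which have weight at least $18-9-7=2$.

If the lowest nonzero component of $\eta$ had weight less than $2$, it would kill $F_0$ by (6.1), which we have just seen is impossible. So the weight $20$ part of (6.1) reads $\eta_2F_0=2h$, where $\eta_2$ is the weight $2$ component of $\eta$.

The vector fields of weight $2$ are spanned by $vy\,\partial_u$, $u\,\partial_v$, $y^2\partial_x$ and $x\,\partial_y$. They send $F_0$ to
$$2uvy,\qquad 2uvy,\qquad 3x^2y^2+y^5,\qquad xv^2+3x^2y^2.$$
The polynomial $h=xv^2+x^2y^2$ is not a linear combination of these, a contradiction. ∎

This completes the proof of the theorem.
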